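\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Ns}{\mathcal{N}^{\ast}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A short proof of the Carleman estimate for a fully-discrete parabolic operator with dynamic boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecaros, Morales, P\'erez and Zamorano established a Carleman estimate for the implicit Euler finite-difference approximation of the 1-D heat equation with dynamic boundary conditions. We give a short, self-contained proof, under a weaker restriction on the time step. Once the slope of the phase is frozen at each node and a hyperbolic cosine is factored out, the conjugated operator has the same form as in the continuous case, and the estimate follows from four summations by parts and a cut-off. We also derive the relaxed observability inequality and the $\phi$-null controllability of the scheme.
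\end{abstract}

\section{Introduction and main results}

\subsection{Motivation}
Fix $T>0$ and a nonempty open subset $\omega$ of $\Omega=(0,1)$. We are interested in discretizations of the control system
\begin{equation}\label{eq:continuous}
\begin{cases}
\partial_t y-\partial_x^2y+by=\mathbf 1_\omega v,&(x,t)\in\Omega\times(0,T),\\
\partial_t y(0,t)-\partial_xy(0,t)+b_{\Gamma_0}(t)y(0,t)=0,&t\in(0,T),\\
\partial_t y(1,t)+\partial_xy(1,t)+b_{\Gamma_1}(t)y(1,t)=0,&t\in(0,T),
\end{cases}
\end{equation}
with bounded potentials. The method of Fursikov and Imanuvilov \cite{FI} was adapted to dynamic boundary conditions in \cite{MMS}, and the case of an interval is treated in \cite{AJMZ}.

For a numerical scheme, the usual goal is $\phi$-null controllability: the controls stay bounded as the mesh is refined, and the final state is exponentially small \cite{Boyer}. The Carleman estimates behind such results were developed in \cite{BHL,BL} for space discretizations, in \cite{BH} for time discretizations, and in \cite{GH} for a fully-discrete scheme with Dirichlet conditions. The fully-discrete estimate for \eqref{eq:continuous} is due to Lecaros, Morales, P\'erez and Zamorano \cite{LMPZ}. Their proof estimates nine cross products in the interior and four at each endpoint, using an asymptotic calculus for iterated differences and averages of the weight. The same approach has since been carried out in arbitrary dimension with Dirichlet conditions \cite{Perez} and for a fourth-order operator \cite{BHPS}.

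L\"u and Wang \cite{LW} have recently found a different route. They transfer a continuous Carleman estimate to the scheme through weighted error estimates for an auxiliary problem. For the heat equation with Dirichlet conditions, this allows a Carleman parameter up to $\min\{h^{-4/5},\Delta t^{-2/5}\}$. That range is larger than the one below in $\Delta t$, but it does not reach the scale $h^{-1}$ of \cite{LMPZ}.

The aim of this paper is to prove the estimate of \cite{LMPZ} without any of this machinery. In the continuous case, the conjugated operator is, up to a harmless term, the sum of $z_t-2az_x$ and $z_{xx}+Wz$, and the estimate rests on the identity
\begin{equation}\label{eq:model}
(z_t-2az_x)(z_{xx}+Wz)=a_xz_x^2+\big((aW)_x-\tfrac12W_t\big)z^2+\text{exact derivatives}.
\end{equation}
We show that the discrete operator can be brought to a form in which this computation goes through almost unchanged. No Carleman estimate or lemma from the literature is used.

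\subsection{Discrete settings}
For $M,N\geq1$, put $h=1/(M+1)$ and $\Delta t=T/N$. The spatial meshes are
\[
\M=\{ih\,;\,1\le i\le M\},\quad \partial\M=\{0,1\},\quad \overline\M=\M\cup\partial\M,\quad \M^\ast=\{(i+\tfrac12)h\,;\,0\le i\le M\}.
\]
The operators
\[
D_hu(x)=\frac{u(x+\frac h2)-u(x-\frac h2)}{h},\qquad A_hu(x)=\frac{u(x+\frac h2)+u(x-\frac h2)}{2}
\]
send functions on $\overline\M$ to functions on $\M^\ast$, and functions on $\M^\ast$ to functions on $\M$. The outward normal is $n(0)=-1$, $n(1)=1$. The trace of a function $v$ on $\M^\ast$ is $\tr v(0)=v(h/2)$, $\tr v(1)=v(1-h/2)$. An integral over $\M$ or $\M^\ast$ is $h$ times the sum of the values, an integral over an open subset of $\Omega$ runs over its nodes in $\M$, and $\int_{\partial\M}u=u(0)+u(1)$. We write
\[
\langle u,w\rangle=\int_\M uw+\int_{\partial\M}uw,\qquad \|u\|^2=\langle u,u\rangle .
\]

Adjoint states are sampled at the times $t_j=(j+\frac12)\Delta t$, $0\le j\le N$, and $q^j=q(\cdot,t_j)$. On $\Ns=\{t_0,\dots,t_{N-1}\}$ we set
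\[
D_tq(t)=\frac{q(t+\Delta t)-q(t)}{\Delta t},\qquad \int_{\Ns}f=\Delta t\sum_{t\in\Ns}f(t).
\]
Attaching $D_tq$ to the earlier time level spares us the half-step shifts of \cite{LMPZ}. Finally, let
\[
Q=\M\times\Ns,\qquad Q^\ast=\M^\ast\times\Ns,\qquad \Sigma=\partial\M\times\Ns .
\]

\subsection{Main results}
Let $\mathcal L_hu=D_h^2u$ on $\M$ and $\mathcal L_hu=-n\tr(D_hu)$ on $\partial\M$. The scheme of \cite{LMPZ} and its adjoint read, on $\overline\M$ and for $0\le j<N$,
\begin{align}
\frac{y^{j+1}-y^j}{\Delta t}-\mathcal L_hy^{j+1}+b^jy^{j+1}&=\mathbf 1_\omega v^j,& y^0&=g,\label{eq:scheme}\\
-\frac{q^{j+1}-q^j}{\Delta t}-\mathcal L_hq^j+b^jq^j&=0,& q^N&=q_T.\label{eq:adjoint}
\end{align}
Here $y^j$ approximates $y(\cdot,j\Delta t)$, and $b^j$ collects the values of $b$, $b_{\Gamma_0}$ and $b_{\Gamma_1}$ used in the $j$-th step. We put $\gamma=\max_{j,x}|b^j(x)|$. The operators associated with \eqref{eq:adjoint} are
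\[
\mathcal Pq=-D_tq-D_h^2q\quad\text{in }Q,\qquad N_\Gamma q=D_tq-n\tr(D_hq)\quad\text{on }\Sigma .
\]

We use the weights of \cite{LMPZ}, whose regularization in time goes back to \cite{BL}. Let $\B\subset\Omega$ be open and let $\B_0\Subset\B$ be a nonempty open interval. Take $\psi$ smooth on $\overline\Omega$ and positive in $\Omega$, with
\[
|\psi'|\ge c_\psi>0\ \text{ in }\Omega\setminus\overline{\B_0},\qquad \psi'(0)>0>\psi'(1).
\]
For $K>\|\psi\|_\infty$, $\lambda\ge1$, $\tau>0$ and $0<\delta\le1/2$, define
\[
\varphi(x)=e^{\lambda\psi(x)}-e^{\lambda K},\qquad \theta(t)=\frac1{(t+\delta T)(T+\delta T-t)},\qquad s=\tau\theta,\qquad r=e^{s\varphi},\qquad \rho=r^{-1}.
\]

\begin{theorem}\label{thm:carleman}
Assume $\lambda c_\psi^2>\|\psi''\|_\infty$. There are $C>0$, $\tau_0\ge1$ and $\epsilon_0\in(0,1]$, depending only on $\B$, $\B_0$ and $\varphi$, such that, whenever
\begin{equation}\label{eq:conditions}
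\tau\ge\tau_0(T+T^2),\qquad \frac{\tau h}{\delta T^2}\le\epsilon_0,\qquad \frac{\tau^3\Delta t}{\delta^3T^6}\le\epsilon_0,
\end{equation}
every real function $q$ on $\overline\M\times\{t_0,\dots,t_N\}$ satisfies
\begin{multline}\label{eq:carleman}
\int_Qr^2\Big(s^{-1}|D_tq|^2+s^{-1}|D_h^2q|^2+s|A_hD_hq|^2+s^3q^2\Big)+\int_{Q^\ast}sr^2|D_hq|^2\\
+\int_\Sigma r^2\Big(|D_tq|^2+s\tr(|D_hq|^2)+s^3\tr(A_h(q^2))\Big)\\
\le C\Big(\int_Qr^2|\mathcal Pq|^2+\int_\Sigma r^2|N_\Gamma q|^2+\int_{\B\times\Ns}s^3r^2q^2+h^{-2}\|(rq)^0\|^2+h^{-2}\|(rq)^N\|^2\Big).
\end{multline}
\end{theorem}

This contains \cite[Theorem 1]{LMPZ}, as the following remarks explain.
\begin{enumerate}
\item In \cite{LMPZ}, $\tau\geq1$ and $\tau^4\Delta t(\delta^4T^6)^{-1}\le\epsilon_0$. These assumptions imply the last condition in \eqref{eq:conditions}. Moreover, the constants in Theorem \ref{thm:carleman} do not depend on $T$.

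\item The arXiv version of \cite{LMPZ} omits the factor $r^2$ on the left-hand side. This is a misprint: the factor appears in the proof and in the application given there. Without it the inequality would be false, because for a fixed smooth $q$ with compact support in $\Omega\times(0,T)$ the right-hand side tends to zero as $\tau\to\infty$. Likewise, we have placed the shifts in $\mathcal P$ and $N_\Gamma$ as the adjoint system of \cite{LMPZ} requires.
\end{enumerate}

Let us describe what makes the proof short.
\begin{enumerate}
\item We replace $s(\varphi(x\pm h)-\varphi(x))$ by $\pm hs\varphi'(x)$. The resulting error is absorbable, and the coefficients of the conjugated operator become explicit functions of $s\varphi'$. Hence no discrete calculus for the weight is needed.

\item We factor $\cosh(hs\varphi')$ out of the second-order part. What remains is $D_h^2+W$, for which \eqref{eq:model} has a direct discrete counterpart. In one dimension both of its leading terms are positive where $\varphi''>0$ and $\varphi'\neq0$, so no auxiliary multiplier has to be added.

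\item The boundary equations are not split and squared. They serve only to bound the time derivative on $\Sigma$, pointwise.
\end{enumerate}

Conjugating and splitting is the classical strategy of \cite{FI}. A three-term form of the conjugated difference operator is used by Baudouin and Ervedoza \cite{BE}, and hyperbolic functions appear in the lattice Carleman estimates of \cite{FV,FRRS}. The formulae of Lemma \ref{lem:calculus} are standard; compare \cite{IZ,BHL,BH}. The contribution here is the reduction in the first two items, which we have not found in the literature, and the proof that results from it.

For the applications, set $\Lambda=1+T^{-1}+\gamma^{2/3}$.

\begin{theorem}\label{thm:observability}
Let $0<m\le1$. There are $c_0,C,C_1>0$, depending only on $\omega$ and $m$, such that, if $h^m\le c_0/\Lambda$ and $\Delta t\le h^{3m}$, the solutions of \eqref{eq:adjoint} satisfy
\begin{equation}\label{eq:observability}
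\|q^0\|^2\le C_{\rm obs}\Big(\int_{\omega\times\Ns}q^2+\phi(h)\|q_T\|^2\Big),\qquad C_{\rm obs}=e^{C(\Lambda+T\gamma)},\quad \phi(h)=e^{-C_1/h^m}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:control}
Under the assumptions of Theorem \ref{thm:observability}, for each $g$ there is a control $v$ such that the solution of \eqref{eq:scheme} satisfies
\[
\int_{\omega\times\Ns}v^2\le C_{\rm obs}\|g\|^2,\qquad \|y^N\|^2\le C_{\rm obs}\,\phi(h)\|g\|^2 .
\]
\end{theorem}

Theorems 2 and 3 of \cite{LMPZ} are proved there for small $h$ and $\Delta t\le T^{-2}h^\mu$, $\mu\ge1$, with $m=\min\{\mu/4,1\}$. They follow from the statements above, since $T^{-2}h^\mu\le h^{3m}$ as soon as $h^{\mu/4}\le T^2$. In fact, every $m\le1$ with $m<\mu/3$ is admissible for small $h$.

Section \ref{sec:prelim} contains three elementary lemmas. Theorem \ref{thm:carleman} is proved in Section \ref{sec:proof}, and Theorems \ref{thm:observability} and \ref{thm:control} in Section \ref{sec:control}. We close with some comments in Section \ref{sec:comments}.

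\section{Preliminaries}\label{sec:prelim}

\subsection{Discrete calculus formulae}
For $u$ defined on $\overline\M$, introduce on $\M^\ast$ the function
\begin{equation}\label{eq:Pi}
\Pi u(x):=u(x-\tfrac h2)\,u(x+\tfrac h2)=A_h(u^2)-\tfrac{h^2}2|D_hu|^2 .
\end{equation}

\begin{lemma}\label{lem:calculus}
For $u$ on $\overline\M$, $v$ on $\M^\ast$, and $f,w$ on $\{t_0,\dots,t_N\}$,
\begin{gather}
\int_\M u\,D_hv=-\int_{\M^\ast}v\,D_hu+\int_{\partial\M}n\,u\tr v,\label{eq:parts}\\
2D_h^2u\,A_hD_hu=D_h(|D_hu|^2),\qquad 2u\,A_hD_hu=D_h(\Pi u),\label{eq:space}\\
2wfD_tf=D_t(wf^2)-(D_tw)(f+\Delta t\,D_tf)^2-\Delta t\,w|D_tf|^2.\label{eq:time}
\end{gather}
\end{lemma}

\begin{proof}
Formula \eqref{eq:parts} is Abel summation. The first identity in \eqref{eq:space} is a difference of squares. In the second, both sides equal $u(x)(u(x+h)-u(x-h))/h$. For \eqref{eq:time}, combine $D_t(wf^2)=wD_t(f^2)+(D_tw)f(t+\Delta t)^2$ with $D_t(f^2)=2fD_tf+\Delta t|D_tf|^2$.
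\end{proof}

\subsection{Estimates on the weight function}
We take $\tau_0=1/\eps$ and $\epsilon_0=\eps$ in \eqref{eq:conditions}, where $\eps\in(0,1/4]$ will be fixed in Section \ref{sec:absorb}. Until then, $C$ and the constants in $\cO(\cdot)$ depend only on $\B$, $\B_0$ and $\varphi$; in particular, \emph{they do not depend on $\eps$}. We always assume $\eps$ to be below a threshold that depends on the same data.

We have $\varphi'=\lambda\psi'e^{\lambda\psi}$ and $\varphi''=\lambda(\lambda\psi'^2+\psi'')e^{\lambda\psi}$. By the assumption on $\lambda$, there is $\kappa>0$ such that
\begin{equation}\label{eq:convex}
\min\{\varphi'',\,\varphi'^2\varphi''\}\ge\kappa\ \text{ on }[0,1]\setminus\B_0,\qquad \min\{-n\varphi',\,-n\varphi'^3\}\ge\kappa\ \text{ on }\partial\M .
\end{equation}

\begin{lemma}\label{lem:s}
We have $\Delta t\le\delta T$ and, on $J=[0,T+\Delta t/2]$,
\begin{equation}\label{eq:s}
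s^{-1}\le\eps,\qquad sh\le2\eps,\qquad s^3\Delta t\le8\eps,\qquad |s'|\le2\eps s^2,\qquad |s''|\le10\eps^2s^3 .
\end{equation}
Moreover, $s(t')\le2s(t)$ if $t,t'\in J$ and $|t-t'|\le\Delta t$.
\end{lemma}

\begin{proof}
As $\tau\ge T$ and $\tau\ge T^2$, we have $\tau^3\ge T^5$, so $\Delta t\le\eps\delta^3T\le\delta T$. Therefore $T^{-2}\le\theta\le2(\delta T^2)^{-1}$ on $J$, which gives the first three bounds. Next, $|2t-T|\le2T$ on $J$, so
\[
|\theta'|=|2t-T|\theta^2\le2T\theta^2,\qquad 0<\theta''=2\theta^2+2(2t-T)^2\theta^3\le10T^2\theta^3 .
\]
The other two bounds follow from $T/\tau\le\eps$. Finally, $|(1/s)'|\le2\eps$ yields $|s(t)/s(t')-1|\le2\eps s(t)\Delta t\le16\eps^4\le1/2$.
\end{proof}

In particular $h\le2\eps^2$, so the mesh is fine when $\eps$ is small. On $[0,1]\times J$ we define
\begin{equation}\label{eq:coefficients}
p=s\varphi',\qquad c=\cosh(hp),\qquad a=\frac{\sinh(hp)}h,\qquad W=\frac1c\Big(\frac{2(c-1)}{h^2}-s'\varphi\Big).
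\end{equation}

\begin{lemma}\label{lem:coefficients}
We have $1\le c\le2$, $\partial_tW=\cO(\eps s^3)$, and
\begin{align*}
a&=s\varphi'+\cO(\eps s),& \partial_xa&=s\varphi''+\cO(\eps s),\\
W&=s^2\varphi'^2+\cO(\eps s^2),& \partial_x(aW)&=3s^3\varphi'^2\varphi''+\cO(\eps s^3).
\end{align*}
\end{lemma}

\begin{proof}
Since $hp=\cO(\eps)$, we have $c=1+\cO(\eps^2)$, $a=p+\cO(\eps^2s)$ and $2(c-1)/h^2=p^2+\cO(\eps^2s^2)$. Together with $s'=\cO(\eps s^2)$, this proves the claims on $c$, $a$ and $W$. If $\partial$ stands for $\partial_x$ or $\partial_t$, then
\[
\partial a=c\,\partial p,\qquad \partial c=h^2a\,\partial p,\qquad \partial W=(2+h^2s'\varphi)\frac{a\,\partial p}{c^2}-\frac{\partial(s'\varphi)}c .
\]
Here $\partial_xp=s\varphi''$, $\partial_tp=\cO(\eps s^2)$ and $h^2s'=\cO(\eps)$. By \eqref{eq:s}, we obtain the claims on $\partial_xa$ and $\partial_tW$, as well as $\partial_xW=2s^2\varphi'\varphi''+\cO(\eps s^2)$. The product rule gives the claim on $\partial_x(aW)$.
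\end{proof}

\section{Proof of Theorem \ref{thm:carleman}}\label{sec:proof}

Set $z=rq$, and let $E=s|D_hz|^2+s^3A_h(z^2)$ on $Q^\ast$. We work with the three quantities
\begin{align*}
I&=\int_{Q^\ast}E+\int_\Sigma\tr E+\int_Qs^{-1}\big(|D_tz|^2+|D_h^2z|^2\big),\qquad I_\B=\int_{\B\times\Ns}s^3z^2,\\
F&=\int_Qr^2|\mathcal Pq|^2+\int_\Sigma r^2|N_\Gamma q|^2+h^{-2}\|z^0\|^2+h^{-2}\|z^N\|^2 .
\end{align*}
The right-hand side of \eqref{eq:carleman} is $C(F+I_\B)$, and the main task is to bound $I$ by it. Write $\tilde z(x)=|z(x-h)|+|z(x)|+|z(x+h)|$ for $x\in\M$. Directly from the definition of $E$,
\begin{equation}\label{eq:E}
s|A_hD_hz|^2+s^3\tilde z^2\le12A_hE\ \text{ in }Q,\qquad s^3z^2\le2\tr E\ \text{ on }\Sigma,\qquad \int_QA_hE\le I .
\end{equation}

\subsection{Step 1: Conjugation}
For $x\in\M$, Taylor's formula gives $s(\varphi(x)-\varphi(x\pm h))=\mp hp(x)+\cO(sh^2)$. Hence
\[
r(x)\rho(x\pm h)=e^{\mp hp}+\cO(sh^2)=c\mp ha+\cO(sh^2).
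\]
Inserting this in the three-point formula for $D_h^2(\rho z)$, we find
\begin{equation}\label{eq:conj:space}
rD_h^2q=cD_h^2z-2aA_hD_hz+\frac{2(c-1)}{h^2}z+\cO(s\tilde z)\quad\text{in }Q .
\end{equation}

In time, $rD_tq=D_tz+k(z+\Delta t\,D_tz)$ with $k=rD_t\rho$. For $t\le t'\le t+\Delta t$, Lemma \ref{lem:s} gives $r(t)\rho(t')\le e^{Cs^2\Delta t}\le C$, and so $r(t)\partial_t^2\rho(t')=\cO(s^4)$. By Taylor's formula and $s^3\Delta t\le8\eps$, we have $k=-s'\varphi+\cO(s)$, and consequently $k\Delta t=\cO(s^{-1})$. Thus
\begin{equation}\label{eq:conj:time}
rD_tq=D_tz-s'\varphi z+\cO\big(s|z|+s^{-1}|D_tz|\big)\quad\text{in }Q\cup\Sigma .
\end{equation}

Define
\[
P_1z=D_tz-2aA_hD_hz,\qquad P_2z=D_h^2z+Wz .
\]
Adding \eqref{eq:conj:space} and \eqref{eq:conj:time}, we obtain $P_1z+cP_2z=-r\mathcal Pq+R$, where $R=\cO(s\tilde z+s^{-1}|D_tz|)$. By \eqref{eq:E} and $s^{-1}\le\eps$, we have $\int_QR^2\le C\eps I$. We square this equation and divide it by $c$, which removes the factor $c$ from the cross term. Since $1\le c\le2$,
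\begin{equation}\label{eq:square}
\frac12\int_Q\big(|P_1z|^2+|P_2z|^2\big)+2\int_QP_1z\,P_2z\le\int_Q\frac{|P_1z+cP_2z|^2}c\le2F+C\eps I .
\end{equation}

We also need a first-order comparison. If $x\in\M^\ast$ and $|x'-x|\le h/2$, then $r(x')\rho(x\pm h/2)=1+\cO(sh)$. Hence $r(x')D_hq(x)=D_hz(x)+\cO(sA_h|z|(x))$, and
\begin{equation}\label{eq:conj:gradient}
r(x')^2\big(s|D_hq|^2+s^3A_h(q^2)\big)(x)\le CE(x).
\end{equation}

\subsection{Step 2: Estimate on the boundary}
The definition of $N_\Gamma$ and \eqref{eq:conj:gradient} give
\begin{equation}\label{eq:boundary:q}
r|D_tq|\le r|N_\Gamma q|+C(s^{-1}\tr E)^{1/2}\quad\text{on }\Sigma .
\end{equation}
By \eqref{eq:conj:time} and \eqref{eq:s}, we have $|D_tz|\le C(r|D_tq|+\eps s^2|z|)$ for small $\eps$. With \eqref{eq:E} and $s^{-1}\le\eps$, this yields $|D_tz|\le Cr|N_\Gamma q|+C\eps(s\tr E)^{1/2}$ on $\Sigma$. We multiply by $|\tr(D_hz)|\le(s^{-1}\tr E)^{1/2}$ and use Young's inequality:
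\begin{equation}\label{eq:boundary}
\int_\Sigma|\tr(D_hz)\,D_tz|\le CF+C\eps I .
\end{equation}

\subsection{Step 3: The cross product}
Write $\int_QP_1z\,P_2z=X+Y$, with $X=-2\int_Qa\,A_hD_hz\,P_2z$ and $Y=\int_QD_tz\,P_2z$.

\medskip
\noindent\emph{Estimate of $X$.} By \eqref{eq:space} and \eqref{eq:parts},
\begin{align*}
X&=-\int_Q\Big(aD_h(|D_hz|^2)+aWD_h(\Pi z)\Big)\\
&=\int_{Q^\ast}\Big(D_ha\,|D_hz|^2+D_h(aW)\,\Pi z\Big)-\int_\Sigma\Big(na\tr(|D_hz|^2)+naW\tr(\Pi z)\Big).
\end{align*}
The coefficients of $\Pi z$ are $\cO(s^3)$, and $s^3h^2|D_hz|^2\le C\eps E$. By \eqref{eq:Pi}, replacing $\Pi z$ with $A_h(z^2)$ therefore costs at most $C\eps I$.

Fix $\chi\in C_c^\infty(\B)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{\B_0}$. For small $\eps$, $\chi$ equals $1$ at the midpoint of every cell that meets $\B_0$. The mean value theorem, Lemma \ref{lem:coefficients} and \eqref{eq:convex} then show that
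\begin{align*}
D_ha&\ge(\kappa-C\eps-C\chi)s,& D_h(aW)&\ge(\kappa-C\eps-C\chi)s^3&&\text{in }Q^\ast,\\
-na&\ge(\kappa-C\eps)s,& -naW&\ge(\kappa-C\eps)s^3&&\text{on }\Sigma .
\end{align*}
Consequently,
\begin{equation}\label{eq:X}
X\ge\kappa\int_{Q^\ast}E+\kappa\int_\Sigma\tr E-C\int_{Q^\ast}\chi E-C\eps I .
\end{equation}

\noindent\emph{Estimate of $Y$.} We apply \eqref{eq:parts}, and then \eqref{eq:time} with $w=1$ and $f=D_hz$. Dropping the nonnegative terms, we get
\[
\int_QD_tz\,D_h^2z=-\int_{Q^\ast}D_hz\,D_tD_hz+\int_\Sigma n\tr(D_hz)D_tz\ge-\frac12\int_{\M^\ast}|D_hz^N|^2-\int_\Sigma|\tr(D_hz)\,D_tz| .
\]
The first integral on the right is at most $4h^{-2}\|z^N\|^2$, and the second is bounded by \eqref{eq:boundary}. Next, \eqref{eq:time} with $w=W$ and $f=z$ gives
\[
2\int_QWzD_tz=\Big[\int_\M Wz^2\Big]_{t_0}^{t_N}-\int_Q(D_tW)(z+\Delta t\,D_tz)^2-\int_Q\Delta t\,W|D_tz|^2 .
\]
Lemmas \ref{lem:s} and \ref{lem:coefficients} give $|W|\le Ch^{-2}$, $|D_tW|\le C\eps s^3$, $s^3\Delta t^2\le Cs^{-1}$ and $\Delta t|W|\le C\eps s^{-1}$. So the first term on the right is $\cO(F)$, and the other two are $\cO(\eps I)$. Altogether,
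\begin{equation}\label{eq:Y}
Y\ge-CF-C\eps I .
\end{equation}

\subsection{Step 4: The local term and absorption}\label{sec:absorb}
For small $\eps$, every node within distance $h$ of the support of $\chi$ lies in $\B$. Hence $\int_{Q^\ast}\chi s^3A_h(z^2)\le I_\B$. Also, $D_h(\chi D_hz)=A_h\chi\,D_h^2z+D_h\chi\,A_hD_hz$, so \eqref{eq:parts}, the Cauchy--Schwarz inequality and \eqref{eq:E} give
\[
\int_{Q^\ast}\chi s|D_hz|^2=-\int_Qsz\,D_h(\chi D_hz)\le C\int_{\B\times\Ns}s|z|\big(|D_h^2z|+|A_hD_hz|\big)\le C(I_\B I)^{1/2}.
\]
We insert these two bounds in \eqref{eq:X}, and then \eqref{eq:X} and \eqref{eq:Y} in \eqref{eq:square}:
\[
\int_Q\big(|P_1z|^2+|P_2z|^2\big)+\int_{Q^\ast}E+\int_\Sigma\tr E\le C\big(F+I_\B+(I_\B I)^{1/2}+\eps I\big).
\]
The left-hand side controls $I$. Indeed, $a=\cO(s)$ and $W=\cO(s^2)$, so by \eqref{eq:E},
\[
s^{-1}\big(|D_tz|^2+|D_h^2z|^2\big)\le C\big(|P_1z|^2+|P_2z|^2+A_hE\big)\quad\text{in }Q .
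\]
Thus $I\le C(F+I_\B+(I_\B I)^{1/2}+\eps I)$. We now fix $\eps$ so small that $C\eps\le1/2$. Young's inequality gives
\begin{equation}\label{eq:final}
I\le C(F+I_\B).
\end{equation}

\subsection{Step 5: Back to the variable $q$}
By \eqref{eq:conj:space}, \eqref{eq:conj:time} and \eqref{eq:E},
\[
s^{-1}r^2\big(|D_tq|^2+|D_h^2q|^2\big)+s^3r^2q^2\le Cs^{-1}\big(|D_tz|^2+|D_h^2z|^2\big)+CA_hE\quad\text{in }Q .
\]
The term $|D_tq|^2$ on $\Sigma$ is bounded by \eqref{eq:boundary:q}. The remaining terms on the left of \eqref{eq:carleman} are bounded by \eqref{eq:conj:gradient}, together with $|A_hD_hq|^2\le A_h(|D_hq|^2)$. The left-hand side of \eqref{eq:carleman} is therefore at most $C(I+F)$, and \eqref{eq:final} finishes the proof. \qed

\section{$\phi(h)$-null controllability}\label{sec:control}

The arguments of this section are the usual ones \cite{Boyer,BL,GH,LMPZ}. We include them because the condition on $\Delta t$ has changed.

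\subsection{Proof of Theorem \ref{thm:observability}}
Take $\B=\omega$, an open interval $\B_0\Subset\omega$, and $\psi(x)=1-(x-x_0)^2$ with $x_0\in\B_0$. Fix $\lambda$ and $K$ as in Theorem \ref{thm:carleman}. For a constant $\tau_1\ge\tau_0$ to be chosen, put
\[
c_0=\frac{\epsilon_0}{4\tau_1},\qquad \tau=\tau_1\Lambda T^2,\qquad \delta=\frac{\tau_1\Lambda h^m}{\epsilon_0}\le\frac14 .
\]
Then $\tau/(\delta T^2)=\epsilon_0h^{-m}$, so \eqref{eq:conditions} holds. Moreover, $\Delta t\le\delta T\le T/4$ by Lemma \ref{lem:s}, and $\gamma\Delta t\le\gamma c_0^3\Lambda^{-3}\le1/2$.

By \eqref{eq:parts}, $\langle\mathcal L_hu,w\rangle=-\int_{\M^\ast}D_hu\,D_hw$. Hence $G_j=\mathrm{Id}+\Delta t(b^j-\mathcal L_h)$ is symmetric and $G_j\ge1-\gamma\Delta t\ge e^{-2\gamma\Delta t}$. Both \eqref{eq:scheme} and \eqref{eq:adjoint} are thus uniquely solvable. Since \eqref{eq:adjoint} reads $q^{j+1}=G_jq^j$,
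\begin{equation}\label{eq:dissipation}
\|q^i\|\le e^{2\gamma T}\|q^j\|\qquad\text{for }i\le j .
\end{equation}

A solution of \eqref{eq:adjoint} satisfies $|\mathcal Pq|\le\gamma|q|$ in $Q$ and $|N_\Gamma q|\le\gamma|q|$ on $\Sigma$. As $s\ge\tau_1\Lambda$, we have $\gamma^2\le\tau_1^{-3}s^3$. For $\tau_1$ large, depending only on $\omega$, these terms are absorbed by the left-hand side of \eqref{eq:carleman}. With $k_0=\min(-\varphi)>0$ we have $s^3r^2\le s^3e^{-2k_0s}\le C$, and therefore
\[
\int_{\Ns}s^3\|rq\|^2\le C\int_{\omega\times\Ns}q^2+Ch^{-2}\big(\|(rq)^0\|^2+\|(rq)^N\|^2\big).
\]
On $[T/4,3T/4]$ we have $1\le s\le6\tau_1\Lambda$, so $s^3r^2\ge e^{-C\Lambda}$. This interval contains at least $T/(4\Delta t)$ points of $\Ns$. At $t_0$ and $t_N$ we have $\theta\ge(3\delta T^2)^{-1}$, so $r^2\le\phi(h)^2$ if we choose $C_1=k_0\epsilon_0/3$. Using \eqref{eq:dissipation} on both sides, we arrive at
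\[
\frac T4\,e^{-C\Lambda-4\gamma T}\|q^0\|^2\le C\int_{\omega\times\Ns}q^2+Ce^{4\gamma T}h^{-2}\phi(h)^2\|q_T\|^2 .
\]
Since $T^{-1}\le e^\Lambda$, and $h^{-2}\phi(h)$ is bounded in terms of $\omega$ and $m$, this proves \eqref{eq:observability}. \qed

\subsection{Proof of Theorem \ref{thm:control}}
The scheme reads $G_jy^{j+1}=y^j+\Delta t\,\mathbf 1_\omega v^j$. We pair it with $q^j$, use $G_jq^j=q^{j+1}$ and sum over $j$:
\begin{equation}\label{eq:duality}
\langle y^N,q_T\rangle=\langle g,q^0\rangle+\int_{\omega\times\Ns}vq .
\end{equation}
The quadratic functional
\[
q_T\longmapsto\frac12\int_{\omega\times\Ns}q^2+\frac{\phi(h)}2\|q_T\|^2+\langle g,q^0\rangle
\]
is coercive. Let $\hat q$ be the solution of \eqref{eq:adjoint} associated with its minimizer $\hat q_T$. For all $q_T$,
\[
\int_{\omega\times\Ns}\hat qq+\phi(h)\langle\hat q_T,q_T\rangle+\langle g,q^0\rangle=0 .
\]
With $v=\hat q$, comparison with \eqref{eq:duality} gives $y^N=-\phi(h)\hat q_T$. Taking $q_T=\hat q_T$ and using \eqref{eq:observability}, we obtain
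\[
H:=\int_{\omega\times\Ns}v^2+\phi(h)^{-1}\|y^N\|^2=-\langle g,\hat q^0\rangle\le\|g\|(C_{\rm obs}H)^{1/2}.
\]
Hence $H\le C_{\rm obs}\|g\|^2$, which contains both estimates. \qed

\section{Comments}\label{sec:comments}
The operator $N_\Gamma$ enters the proof only through \eqref{eq:boundary:q} and \eqref{eq:boundary}. If $q$ vanishes on $\partial\M$ at every time level, the left-hand sides of both are zero. The same proof then gives \eqref{eq:carleman} without the term containing $N_\Gamma q$, which is the Dirichlet estimate of \cite{GH}.

The exponent $3$ in \eqref{eq:conditions} is what we need to absorb $\Delta t\,W|D_tz|^2$ in the estimate of $Y$. We do not claim that it is optimal.

Finally, the argument is one-dimensional. On a Cartesian grid in higher dimension, each direction produces its own factor $\cosh(hs\,\partial_i\varphi)$, and a single division does not remove them all.

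\end{document}
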